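\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathbb H}
\newcommand{\BH}{\mathsf B}
\newcommand{\PH}{\mathsf P}
\newcommand{\calC}{\mathcal C}

\begin{document}

\title{The heat trace at a curved corner by rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Through the constant term, the corners of a curvilinear polygon and the curvature of its sides contribute separately to the heat trace. Looi and Sher found their first joint contribution, at order $t^{1/2}$, using geometric microlocal analysis. We give a short proof of their Dirichlet expansion, of their formula for the corner coefficient, and of its sign law. Magnifying a curved corner turns it into a small perturbation of a straight one, and the expansion then follows from Taylor's theorem in the magnification parameter. The only expansions we assume are the classical ones for smooth boundaries and straight corners. The argument improves the remainder from $O(t\log t)$ to $O(t)$, excludes logarithmic terms at every order, and shows that the Neumann corner term factors in the same way as the Dirichlet one.
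\end{abstract}

\maketitle

\section{Introduction}

Much of what can be heard about a planar domain is read from the short-time behavior of its heat trace \cite{Kac,MS}. A smooth boundary contributes integrals of its curvature. A corner with straight sides contributes a single constant, determined by its angle \cite{vdBS}. Nursultanov, Rowlett and Sher \cite{NRS} constructed the heat kernel for domains whose sides are curved up to the corners, and found that the constant is unchanged. Looi and Sher \cite{LS} refined that construction to obtain the next term, which involves both the angle and the curvature. This paper gives a proof of their two main theorems that requires no description of the heat kernel at a curved corner.

A \emph{curvilinear polygon} is a bounded open set $\Omega\subset\mathbb R^2$, not necessarily connected, lying on one side of a boundary made of finitely many disjoint, piecewise smooth, simple closed curves. The arcs are smooth up to the vertices $P_1,\dots,P_n$, where they meet at interior angles $\alpha_j\in(0,2\pi)$. The angle $\pi$ is allowed. We write $\kappa$ for the curvature with respect to the inward normal, and $\kappa_{j,\pm}$ for its two limits at $P_j$. The Dirichlet heat kernel of an open set $U$ is $H_U(t;z,w)$, and its trace is $Z_U(t)$. The first theorem gives the form of the expansion.

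\begin{theorem}\label{thm:expansion}
There is a function $\calC_{1/2}(\alpha,\kappa_+,\kappa_-)$ such that, for every curvilinear polygon, as $t\to0$,
\begin{equation}\label{eq:main}
\begin{aligned}
Z_\Omega(t)&=\frac{|\Omega|}{4\pi t}-\frac{|\partial\Omega|}{8\sqrt{\pi t}}
+\frac1{12\pi}\bigg(\int_{\partial\Omega}\kappa\,ds+\sum_{j=1}^n\frac{\pi^2-\alpha_j^2}{2\alpha_j}\bigg)\\
&\quad+\sqrt t\,\bigg(\frac1{256\sqrt\pi}\int_{\partial\Omega}\kappa^2\,ds
+\sum_{j=1}^n\calC_{1/2}(\alpha_j,\kappa_{j,+},\kappa_{j,-})\bigg)+O(t).
\end{aligned}
\end{equation}
Moreover, $Z_\Omega(t)$ has a complete asymptotic expansion in integer powers of $t^{1/2}$.
\end{theorem}

The second theorem identifies the corner term. Let $W_\alpha=\{re^{i\theta}:r>0,\ 0<\theta<\alpha\}$, let $\HH=W_\pi$, and let $q_s=(s,0)$. For a smooth boundary point $q$ of $U$, with outward normal $\nu$, put
\[
\BH_U(t,q)=\int_U\big(\partial_{\nu_q}H_U(t/2;q,z)\big)^2\,dz.
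\]
Then define
\[
J_\alpha=\int_0^\infty s^2\big(\BH_\HH(1,q_s)-\BH_{W_\alpha}(1,q_s)\big)\,ds,
\qquad c_{1/2}(\alpha)=2\sin(\alpha/2)\,J_\alpha .
\]

\begin{theorem}\label{thm:formula}
Let $0<\alpha<2\pi$. The integral $J_\alpha$ converges absolutely, and for all real $\kappa_\pm$,
\begin{equation}\label{eq:form}
\calC_{1/2}(\alpha,\kappa_+,\kappa_-)=\frac{\kappa_++\kappa_-}{2}\,J_\alpha
=\frac{\kappa_++\kappa_-}{4\sin(\alpha/2)}\,c_{1/2}(\alpha).
\end{equation}
The angular factor satisfies
\begin{equation}\label{eq:sign}
\sgn c_{1/2}(\alpha)=\sgn(\pi-\alpha).
\end{equation}
For every integer $N\ge1$,
\begin{equation}\label{eq:piN}
J_{\pi/N}=\frac1{16\sqrt\pi}\sum_{k=1}^{N-1}\frac{1+\cos^2(\pi k/N)}{\sin^3(\pi k/N)},
\qquad
c_{1/2}\Big(\frac\pi N\Big)=\frac{\sin(\pi/(2N))}{8\sqrt\pi}\sum_{k=1}^{N-1}\frac{1+\cos^2(\pi k/N)}{\sin^3(\pi k/N)} .
\end{equation}
Thus $c_{1/2}(\pi/2)=\sqrt2/(16\sqrt\pi)$ and $\calC_{1/2}(\pi/2,\kappa_+,\kappa_-)=(\kappa_++\kappa_-)/(32\sqrt\pi)$.
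\end{theorem}

\begin{remark} We compare these statements with earlier work.
\begin{itemize}
\item Theorem \ref{thm:formula}, and \eqref{eq:main} with remainder $O(t\log t)$, are due to Looi and Sher \cite{LS}, who expected the remainder to be $O(t)$. The complete expansion in \cite{NRS} leaves open whether logarithms occur.
\item The corner terms of circular sectors were computed from the explicit spectrum by Nesterenko, Pirozhenko and Dittrich \cite{NPD}. A treatment of curved corners through the constant term, by patching together model kernels, is given by Krusell \cite{Krusell}.
\item The inverse spectral results of \cite{LS} follow from these two theorems. In particular, on a convex curvilinear polygon both parts of the $t^{1/2}$ coefficient are nonnegative, so such a domain can be Dirichlet isospectral to a polygon only if its sides are straight.
\end{itemize}
\end{remark}

\subsection{The Neumann case}

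The proof of Theorem \ref{thm:expansion} adapts to Neumann conditions with one change. The expansion below appears in \cite{LS} with remainder $O(t\log t)$, and the factorization is stated there as an expectation.

\begin{proposition}\label{prop:neumann}
Theorem \ref{thm:expansion} holds for the Neumann heat trace, with the sign of the perimeter term reversed, with $5/256$ in place of $1/256$, and with corner terms of the form
\[
\calC^N_{1/2}(\alpha,\kappa_+,\kappa_-)=\frac{\kappa_++\kappa_-}{4\sin(\alpha/2)}\,c^N_{1/2}(\alpha).
\]
\end{proposition}

\subsection{Plan of the paper}

In section \ref{sec:corner} we subtract the smooth-boundary terms from the heat trace, and show that what remains depends only on a neighborhood of the vertices. It is also scale invariant. Hence the contribution of a corner at time $\eps^2\tau^2$ is that of the same corner, magnified by $1/\eps$, at time $\tau^2$.

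In section \ref{sec:model} we place the magnified corner in a domain $D_\eps$ of fixed size. At $\eps=0$ this domain has a straight corner. A matrix inequality bounds every $\eps$-derivative of its heat trace by $C\tau^{-2}$, and Taylor's theorem in $\eps$ then yields Theorem \ref{thm:expansion}. These two sections replace the blown-up heat spaces, the composition and pushforward theorems, and the conformal parametrix of \cite{NRS,LS}. They cover all angles at once, including $\pi$. Exchanging short time for a dilation parameter is an old idea: see Br\"uning and Seeley \cite{BS} for conic singularities, Mazzeo and Rowlett \cite{MR} for rounded corners, and \cite{CHT} for hypoelliptic operators. The way we extract coefficients from polynomial approximations is Campanato's \cite{Campanato}.

In section \ref{sec:formula} we evaluate the first Taylor coefficient and prove Theorem \ref{thm:formula}. Here we follow the strategy of \cite[Section 5]{LS}: Hadamard's variation, subtraction of the half-plane, domain monotonicity, and images. We prove each step, and use no result of \cite{LS} or \cite{NRS}. Section \ref{sec:neumann} treats the Neumann case.

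\section{The corner contribution}\label{sec:corner}

Throughout, $0<t\le1$, the letters $C$ and $c$ denote positive constants, and heat kernels are extended by zero outside their domains. We rely on three classical facts.

\medskip\noindent\textbf{(A) Comparison.}
If $U\subset U'$, then $0\le H_U\le H_{U'}\le(4\pi t)^{-1}e^{-|z-w|^2/(4t)}$. If instead $U$ and $U'$ are open sets which coincide in the disk $B(p,2r)$, then
\begin{equation}\label{eq:kac}
|H_U(t;z,w)-H_{U'}(t;z,w)|\le r^{-2}e^{-r^2/(8t)},\qquad z,w\in B(p,r).
\end{equation}
This is Kac's principle of not feeling the boundary \cite{Kac}. Indeed, by the maximum principle, each of the two kernels exceeds that of $U\cap B(p,2r)$ by at most $\sup_{\sigma\le t}(4\pi\sigma)^{-1}e^{-r^2/(4\sigma)}$. In particular, if bounded sets $U$ and $U'$ coincide within distance $d$ of a measurable set $E$, then
\begin{equation}\label{eq:local}
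\int_E(H_U-H_{U'})(t;z,z)\,dz=O(e^{-c/t}),
\end{equation}
with constants depending only on $d$ and the areas of $U$ and $U'$.

\medskip\noindent\textbf{(B) Smooth boundaries} \cite{Greiner,Seeley,BG}.
There are universal polynomials $p_k$ in $\kappa$ and its arclength derivatives, $k\ge-1$, homogeneous in the sense that $p_k$ scales as $(\text{length})^{-k-1}$, with the following property. For $M\ge0$ set
\[
S_\Omega(t)=\frac{|\Omega|}{4\pi t}+\sum_{k=-1}^{M-1}t^{k/2}\int_{\partial\Omega}p_k\,ds .
\]
If $\partial\Omega$ is smooth, then $Z_\Omega(t)=S_\Omega(t)+O(t^{M/2})$. The first three polynomials are
\[
p_{-1}=-\frac1{8\sqrt\pi},\qquad p_0=\frac\kappa{12\pi},\qquad p_1=\frac{\kappa^2}{256\sqrt\pi}.
\]
We use this theorem in its standard form with parameters: the error is uniform over any smooth family of smooth domains with compact parameter set. (After pulling back to a fixed domain, the estimates in the construction involve only the ellipticity constant and finitely many derivatives of the coefficients.)

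\medskip
Fix an odd integer $M\ge5$. For any curvilinear polygon, define $S_\Omega$ by the same formula, integrating over the smooth arcs, and put
\[
R_\Omega(t)=Z_\Omega(t)-S_\Omega(t).
\]
This quantity is additive over disjoint unions, and it is scale invariant:
\begin{equation}\label{eq:scale}
R_{\mu\Omega}(\mu^2t)=R_\Omega(t),\qquad \mu>0.
\end{equation}

\noindent\textbf{(C) Straight corners} (\cite{vdBS}; in this form, \cite[Proposition 8]{EGS}).
If $\partial\Omega$ consists of two line segments near each vertex, then $R_\Omega(t)\to\sum_j(\pi^2-\alpha_j^2)/(24\pi\alpha_j)$ as $t\to0$.

\medskip
Our first lemma says that $R_\Omega$ is a contribution of the corners alone.

\begin{lemma}\label{lem:local}
Let $\Omega$ and $\Omega'$ have vertices $P_1,\dots,P_n$ and $P_1',\dots,P_n'$. Suppose that for some $r>0$ and each $j$, a rigid motion takes $P_j$ to $P_j'$ and $\Omega\cap B(P_j,r)$ to $\Omega'\cap B(P_j',r)$. Then
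\[
R_\Omega(t)-R_{\Omega'}(t)=O(t^{M/2}).
\]
\end{lemma}

\begin{proof}
Shrink $r$ so that the disks around distinct vertices are disjoint. Round off each corner inside the disk of radius $r/3$, in the same way for both domains, to get smooth domains $\widetilde\Omega$ and $\widetilde\Omega'$. By \eqref{eq:local},
\[
Z_\Omega(t)-Z_{\widetilde\Omega}(t)=\sum_j\int_{B(P_j,2r/3)}(H_\Omega-H_{\widetilde\Omega})(t;z,z)\,dz+O(e^{-c/t}),
\]
and likewise for the primed domains. By \eqref{eq:local} again, the two sums agree up to $O(e^{-c/t})$. Also $S_\Omega-S_{\widetilde\Omega}=S_{\Omega'}-S_{\widetilde\Omega'}$ exactly. Therefore
\[
R_\Omega-R_{\Omega'}=R_{\widetilde\Omega}-R_{\widetilde\Omega'}+O(e^{-c/t}),
\]
and (B) applies to both terms on the right.
\end{proof}

The proof shows that the estimate is uniform over a family of pairs, provided that $r$ is fixed and the rounded domains form smooth families with compact parameter set.

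\section{The rescaled model and the expansion}\label{sec:model}

\subsection{The model domains}

Consider one vertex of $\Omega$, with angle $\alpha$ and limiting curvatures $\kappa_\pm$. Put it at the origin, with the interior bisector along the positive $y$-axis. Near the origin,
\[
\Omega=\{y>m|x|+g(x)\},\qquad m=\cot(\alpha/2),
\]
where $g$ is smooth up to $0$ from either side, $g(0)=g'(0)=0$, and $g''(0\pm)=\kappa_\pm/\sin^3(\alpha/2)$. Magnification by $1/\eps$ replaces $g$ by
\[
g_\eps(x)=\frac{g(\eps x)}{\eps}=\int_0^xg'(\eps\xi)\,d\xi .
\]
Since $\partial_\eps^kg_\eps'(x)=x^kg^{(k+1)}(\eps x)$ is continuous across $x=0$, the map $\eps\mapsto g_\eps$ is smooth from a small interval $[0,\eps_0]$ into $C^1[-2,2]$. We have $g_0=0$ and
\begin{equation}\label{eq:gdot}
\dot g(x):=\partial_\eps g_\eps(x)\big|_{\eps=0}=\frac{\kappa_\pm\,x^2}{2\sin^3(\alpha/2)},\qquad \pm x\ge0.
\end{equation}

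For each $\alpha$, fix a curvilinear polygon $D$ which is symmetric about the $y$-axis, has the origin as its only vertex, and coincides with the sector $\{y>m|x|\}$ in $B(0,4)$. Fix also a radial cutoff $\chi\in C_c^\infty(B(0,2))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,1)$; we write $\chi(s)$ for its value at radius $s$. For small real $h\in C^1[-2,2]$, the map
\[
\Phi_h(x,y)=\big(x,\ y+\chi(x,y)h(x)\big)
\]
is a $C^1$ diffeomorphism of the plane. Taking $\eps_0$ small enough, we define
\[
D_\eps=\Phi_{g_\eps}(D),\qquad F(\eps,\tau)=R_{D_\eps}(\tau^2),\qquad 0\le\eps\le\eps_0,\quad 0<\tau\le1 .
\]
Then $D_0=D$, and $D_\eps$ is a curvilinear polygon with one vertex, equal to $\{y>m|x|+g_\eps(x)\}$ in $B(0,1/2)$. In particular, the domain $\eps_0^{-1}D_{\eps_0}$ coincides with $\Omega$ near the origin. Its corner contribution at time $T^2$ is
\[
f(T):=R_{\eps_0^{-1}D_{\eps_0}}(T^2)=F(\eps_0,T/\eps_0).
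\]
Let $f_j$ be this function for the vertex $P_j$. Applying Lemma \ref{lem:local} to $\Omega$ and a disjoint union of the $n$ one-vertex domains gives
\begin{equation}\label{eq:split}
Z_\Omega(t)=S_\Omega(t)+\sum_{j=1}^nf_j(\sqrt t)+O(t^{M/2}).
\end{equation}
It remains to expand $f$. The next two lemmas relate it to $F$ and control the derivatives of $F$.

\subsection{Changing the scale}

\begin{lemma}\label{lem:scale}
Uniformly for $0<\eps\le\eps_0$ and $0<\tau\le1$, we have $f(\eps\tau)=F(\eps,\tau)+O(\tau^M)$.
\end{lemma}

\begin{proof}
Let $1\le\mu\le2$ and $0\le\eps\le\eps_0/\mu$. In $B(0,1/2)$, both $D_\eps$ and $\mu D_{\mu\eps}$ are the region above the graph of $m|x|+g_\eps(x)$. Round off the corner by multiplying this function by a fixed smooth function which vanishes near $0$ and equals $1$ outside a small interval. The rounded domains depend smoothly on $(\eps,\mu)$, which ranges over a compact set. So Lemma \ref{lem:local} and \eqref{eq:scale} give, uniformly,
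\[
F(\eps,\tau)=F(\mu\eps,\tau/\mu)+O(\tau^M).
\]
Starting from $\eps>0$, apply this repeatedly with $\mu=2$, and finally with some $\mu\in[1,2]$, until the first argument is $\eps_0$. The second argument is then $\eps\tau/\eps_0$, and the errors add up to at most $C\sum_{i\ge0}(2^{-i}\tau)^M$.
\end{proof}

\subsection{Dependence on the parameter}

Let $u_j$ be a real orthonormal basis of Dirichlet eigenfunctions of $D$, with eigenvalues $\lambda_j$.

\begin{lemma}\label{lem:taylor}
If $\eps_0$ is small enough, then $Z_{D_\eps}(t)$ is smooth in $\eps\in[0,\eps_0]$, and $|\partial_\eps^kZ_{D_\eps}(t)|\le C_k/t$ for every $k\ge0$. With $v(x,y)=\chi(x,y)\dot g(x)$,
\begin{equation}\label{eq:firstvar}
\partial_\eps Z_{D_\eps}(t)\big|_{\eps=0}=-t\sum_je^{-t\lambda_j}\dot Q(u_j),
\qquad
\dot Q(u):=-\int_D\big(2u_y\nabla u\cdot\nabla v+u\nabla u\cdot\nabla v_y\big).
\end{equation}
\end{lemma}

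\begin{proof}
The Jacobian $\rho=1+\chi_yh$ of $\Phi_h$ is $C^1$. Hence $u\mapsto\rho^{1/2}\,u\circ\Phi_h$ is unitary from $L^2(\Phi_h(D))$ to $L^2(D)$ and identifies the spaces $H_0^1$. It carries the Dirichlet energy to
\[
Q_h(u)=\int_DL_hu\cdot L_h\bar u,\qquad
L_hu=(d\Phi_h)^{-\mathsf T}\Big(\nabla u-\frac{u}{2\rho}\nabla\rho\Big).
\]
The coefficients of $L_h$ are rational functions of $h(x)$ and $h'(x)$, and $L_0=\nabla$. With the dot product taken to be bilinear, these formulas therefore make sense for \emph{complex} $h$ in a ball $\|h\|_{C^1}<\delta$, and depend holomorphically on $h$. For small $\delta$,
\begin{equation}\label{eq:coercive}
\operatorname{Re}Q_h(u)\ge\tfrac12Q_0(u)-\|u\|_{L^2}^2 .
\end{equation}

Let $A_\ell(h)$ be the matrix with entries $\int_DL_hu_i\cdot L_hu_j$, $1\le i,j\le\ell$, so that $A_\ell(0)=\operatorname{diag}(\lambda_1,\dots,\lambda_\ell)$. Choose an orthonormal basis $e_i$ of $\mathbb C^\ell$ in which $A_\ell(h)$ is triangular. Its eigenvalues are then the numbers $\langle A_\ell(h)e_i,e_i\rangle$. By \eqref{eq:coercive} and Jensen's inequality,
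\[
\big|\Tr e^{-tA_\ell(h)}\big|
\le e^t\sum_ie^{-t\langle A_\ell(0)e_i,e_i\rangle/2}
\le e^t\sum_i\big\langle e^{-tA_\ell(0)/2}e_i,e_i\big\rangle
\le e^tZ_D(t/2)\le\frac Ct .
\]
Cauchy's estimates now bound the $k$th derivative of $h\mapsto\Tr e^{-tA_\ell(h)}$ by $C_k/t$ on the ball of radius $\delta/2$, independently of $\ell$. For small $\eps_0$ the smooth curve $g_\eps$ stays in this ball, so the chain rule gives
\[
\big|\partial_\eps^k\Tr e^{-tA_\ell(g_\eps)}\big|\le C_k/t .
\]

The $u_j$ span a dense subspace of $H_0^1(D)$. By the min-max principle, the eigenvalues of $A_\ell(g_\eps)$ therefore decrease to those of $D_\eps$ as $\ell\to\infty$, and $\Tr e^{-tA_\ell(g_\eps)}\to Z_{D_\eps}(t)$. By Arzel\`a--Ascoli, all $\eps$-derivatives converge as well. This proves the bounds.

Finally, since $A_\ell(0)$ is diagonal, the derivative of $\Tr e^{-tA_\ell(g_\eps)}$ at $\eps=0$ is $-t\sum_{j\le\ell}e^{-t\lambda_j}\partial_\eps Q_{g_\eps}(u_j)|_{\eps=0}$. We have $\partial_\eps L_{g_\eps}u|_{\eps=0}=-u_y\nabla v-\frac12u\nabla v_y$, and \eqref{eq:firstvar} follows.
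\end{proof}

The boundary arc of $D_\eps$ depends smoothly on $\eps$, up to its endpoints, and hence so do the coefficients of $S_{D_\eps}$. Consequently
\begin{equation}\label{eq:Fbound}
|\partial_\eps^kF(\eps,\tau)|\le C_k\tau^{-2}.
\end{equation}

\subsection{The expansion}

\begin{proof}[Proof of Theorem \ref{thm:expansion}]
Let $\tau\le\eps_0$ and $0<T\le\tau^2$, and put $\eps=T/\tau\le\tau$. Expand $F(\eps,\tau)$ about $\eps=0$ to degree $M+1$. By \eqref{eq:Fbound} the Taylor remainder is $O(\eps^{M+2}\tau^{-2})=O(\tau^M)$. Lemma \ref{lem:scale} then gives
\begin{equation}\label{eq:poly}
f(T)=\sum_{k=0}^{M+1}a_k(\tau)T^k+O(\tau^M)\quad\text{for }0<T\le\tau^2,
\qquad a_k(\tau):=\frac{\partial_\eps^kF(0,\tau)}{k!\,\tau^k}.
\end{equation}
The left side does not involve $\tau$. So if $\tau/2\le\tau'\le\tau$, the polynomials for $\tau$ and $\tau'$ differ by $O(\tau^M)$ on $(0,\tau^2/4]$. Rescaling this interval to unit length, and using the equivalence of norms on polynomials of bounded degree, we get
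\[
|a_k(\tau)-a_k(\tau')|\le C\tau^{M-2k}.
\]
Now sum over dyadic scales, recalling that $M$ is odd. If $2k<M$, then $a_k(\tau)=a_k+O(\tau^{M-2k})$ for some limit $a_k$. If $2k>M$, then $a_k(\tau)=O(\tau^{M-2k})$. Taking $\tau=\sqrt T$ in \eqref{eq:poly} yields
\[
f(T)=\sum_{2k<M}a_kT^k+O(T^{M/2}).
\]
Since $M$ is arbitrarily large, this and \eqref{eq:split} give a complete expansion of $Z_\Omega$ in powers of $t^{1/2}$. They also give \eqref{eq:main}, once we identify $a_0$ and $a_1$.

The corner of $D$ is straight, so by (C),
\[
a_0=\lim_{\tau\to0}R_D(\tau^2)=\frac{\pi^2-\alpha^2}{24\pi\alpha}.
\]
For $a_1$ we need the first variation of $S_{D_\eps}$. By \eqref{eq:gdot}, each straight side of $D$ moves inward with normal velocity
\begin{equation}\label{eq:velocity}
V_\pm(s)=v\sin(\alpha/2)=\tfrac12\kappa_\pm\,\chi(s)s^2
\end{equation}
at distance $s\le2$ from the vertex, and the rest of the boundary is fixed. The area has first variation $-\int_0^2(V_++V_-)\,ds$. On each side, the first variations of the length and of $\int\kappa\,ds$ are constant multiples of $\int_0^2V_\pm'\,ds$ and $\int_0^2V_\pm''\,ds$, both of which vanish. The first variation of $\int\kappa^2ds$ vanishes because the sides are straight. The other terms of $S_{D_\eps}$ contribute $O(t)$. Hence
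\begin{equation}\label{eq:a1}
a_1=\lim_{t\to0}t^{-1/2}\bigg(\partial_\eps Z_{D_\eps}(t)\big|_{\eps=0}
+\frac{\kappa_++\kappa_-}{8\pi t}\int_0^2\chi(s)s^2\,ds\bigg).
\end{equation}
By \eqref{eq:gdot} and \eqref{eq:firstvar}, the expression in parentheses is linear in $(\kappa_+,\kappa_-)$, with coefficients depending only on $\alpha$ and $t$. It is symmetric in $\kappa_\pm$, because $D$ and $\chi$ are symmetric about the $y$-axis. So $\calC_{1/2}(\alpha,\kappa_+,\kappa_-):=a_1$ is $\kappa_++\kappa_-$ times a function of $\alpha$.
\end{proof}

\section{A formula for $c_{1/2}(\alpha)$}\label{sec:formula}

We now evaluate \eqref{eq:a1}. Only domains with straight corners appear from here on. When discussing $\BH_D$, we rotate $D$ so that it coincides with $W_\alpha$ in $B(0,4)$; by symmetry it does not matter which side contains $q_s$. The semigroup property and Parseval's identity give
\begin{equation}\label{eq:B}
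\BH_U(t,q)=\partial_{\nu_z}\partial_{\nu_w}H_U(t;z,w)\big|_{z=w=q},
\qquad
\BH_D(t,q)=\sum_je^{-t\lambda_j}\big(\partial_\nu u_j(q)\big)^2 .
\end{equation}
In particular, by reflection and by scaling,
\begin{equation}\label{eq:Bscale}
\BH_\HH(t,q_s)=\frac1{4\pi t^2},\qquad \BH_{W_\alpha}(t,q_s)=t^{-2}\BH_{W_\alpha}(1,q_{s/\sqrt t}).
\end{equation}

\begin{lemma}\label{lem:B}
We have
\begin{align*}
s^2\,|\BH_D(t,q_s)-\BH_{W_\alpha}(t,q_s)|&\le Ce^{-c/t}&&(0<s\le2),\\
s^2\,|\BH_\HH(1,q_s)-\BH_{W_\alpha}(1,q_s)|&\le Ce^{-cs^2}&&(s>0).
\end{align*}
\end{lemma}

\begin{proof}
Choose $b\in(0,1/2]$ so that $W_\alpha$ and $\HH$ coincide in $B(q_s,2bs)$ for all $s$, and let $r=b\min(s,\sqrt t)$. Let $K$ be the difference of the two heat kernels being compared. After odd reflection across the side in each of $z$ and $w$, it solves $2\partial_tK=(\Delta_z+\Delta_w)K$ on $[t/2,t]\times B(q_s,r)^2$. Interior estimates for the heat equation give
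\[
s^2\,|\partial_{\nu_z}\partial_{\nu_w}K(t;q_s,q_s)|\le Cs^2r^{-2}\sup|K|\le C\max(1,s^2/t)\sup|K|,
\]
with the supremum taken over that set. In the first case, \eqref{eq:kac} with radius $1$ gives $|K|\le e^{-1/(8t)}$. In the second case $t=1$; we use $|K|\le1$ when $s\le1$, and \eqref{eq:kac} with radius $bs$ when $s\ge1$.
\end{proof}

Thus $J_\alpha$ converges absolutely. Also, for fixed $t$, the function $s^2\BH_D(t,q_s)$ is bounded on $(0,2]$.

\subsection{The first variation}

\begin{proof}[Proof of \eqref{eq:form}]
Return to the coordinates of section \ref{sec:model}, and let $u=u_j$ and $\lambda=\lambda_j$. Testing the eigenvalue equation against $v_yu\in H^1_0(D)$ turns \eqref{eq:firstvar} into
\[
\dot Q(u)=\int_D\nabla v\cdot X,\qquad X=\big(|\nabla u|^2-\lambda u^2\big)(0,1)-2u_y\nabla u .
\]
The field $X$ is divergence free, and smooth up to the boundary away from the vertex. On the straight sides $\nabla u=(\partial_\nu u)\nu$ and $\nu\cdot(0,1)=-\sin(\alpha/2)$, so $X\cdot\nu=\sin(\alpha/2)(\partial_\nu u)^2$. Apply the divergence theorem to $vX$ on $D\setminus B(0,r)$. Since $v=O(r^2)$ on $|z|=r$ and $X\in L^1(D)$, the flux through this circle tends to zero along a sequence $r\to0$. By \eqref{eq:velocity} we obtain Hadamard's formula
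\[
\dot Q(u)=\sum_\pm\frac{\kappa_\pm}2\int_0^2\chi(s)s^2\big(\partial_\nu u(q_s^\pm)\big)^2\,ds,
\]
where $q_s^\pm$ are the points of the two sides at distance $s$ from the vertex. These integrals are finite, and may be summed over $j$, by \eqref{eq:B} and the boundedness of $s^2\BH_D$. Therefore
\[
\partial_\eps Z_{D_\eps}(t)\big|_{\eps=0}=-t\,\frac{\kappa_++\kappa_-}2\int_0^2\chi(s)s^2\,\BH_D(t,q_s)\,ds .
\]
Insert this in \eqref{eq:a1}. Using Lemma \ref{lem:B} to replace $D$ by $W_\alpha$, and then \eqref{eq:Bscale}, we find
\begin{align*}
a_1&=\frac{\kappa_++\kappa_-}2\lim_{t\to0}t^{1/2}\int_0^2\chi(s)s^2\,(\BH_\HH-\BH_{W_\alpha})(t,q_s)\,ds\\
&=\frac{\kappa_++\kappa_-}2\lim_{t\to0}\int_0^\infty\chi(\sqrt t\,s)s^2\,(\BH_\HH-\BH_{W_\alpha})(1,q_s)\,ds
=\frac{\kappa_++\kappa_-}2\,J_\alpha
\end{align*}
by dominated convergence.
\end{proof}

\subsection{The sign}

\begin{proof}[Proof of \eqref{eq:sign}]
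Clearly $J_\pi=0$. For $\alpha\ne\pi$, let $U$ be the smaller and $U'$ the larger of $W_\alpha$ and $\HH$. Fix $s>0$ and put $\PH_U(t,z)=-\partial_{\nu}H_U(t;q_s,z)$, and likewise for $U'$. Both heat kernels vanish at $q_s$, so (A) gives $0\le\PH_U\le\PH_{U'}$ on $U$. Hence
\[
\BH_{U'}(1,q_s)-\BH_U(1,q_s)\ge\int_{U'\setminus U}\PH_{U'}(1/2,z)^2\,dz .
\]
The function $\PH_{U'}$ is a nonnegative solution of the heat equation on the connected set $U'$, and $\PH_{U'}\ge\PH_\HH>0$ on $\HH$. By the strong maximum principle it is positive throughout $U'$, so the integral is positive. Thus the integrand of $J_\alpha$ has the sign of $\pi-\alpha$ for every $s$. Since $\sin(\alpha/2)>0$, so does $c_{1/2}(\alpha)$.
\end{proof}

\subsection{The case $\alpha=\pi/N$}

\begin{proof}[Proof of \eqref{eq:piN}]
Let $\theta_k=\pi k/N$. The method of images gives
\[
H_{W_{\pi/N}}(1;z,w)=\frac1{4\pi}\sum_{k=0}^{N-1}\Big(e^{-|z-e^{2i\theta_k}w|^2/4}-e^{-|z-e^{2i\theta_k}\bar w|^2/4}\Big).
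\]
For $z=s+i\xi$ and $w=s+i\eta$, the first exponent is
\[
-s^2\sin^2\theta_k-\tfrac14(\xi^2+\eta^2)+\tfrac12\xi\eta\cos2\theta_k+\tfrac12s(\xi-\eta)\sin2\theta_k,
\]
and the second is obtained by changing the sign of $\eta$. Apply $\partial_\xi\partial_\eta$ at $\xi=\eta=0$. The term $k=0$ gives $\BH_\HH$, so
\[
(\BH_\HH-\BH_{W_{\pi/N}})(1,q_s)=\frac1{4\pi}\sum_{k=1}^{N-1}\big(2s^2\sin^2\theta_k\cos^2\theta_k-\cos2\theta_k\big)e^{-s^2\sin^2\theta_k}.
\]
Since $\int_0^\infty s^2e^{-a^2s^2}ds=\sqrt\pi/(4a^3)$ and $\int_0^\infty s^4e^{-a^2s^2}ds=3\sqrt\pi/(8a^5)$ for $a>0$,
\[
J_{\pi/N}=\frac1{16\sqrt\pi}\sum_{k=1}^{N-1}\frac{3\cos^2\theta_k-\cos2\theta_k}{\sin^3\theta_k}
=\frac1{16\sqrt\pi}\sum_{k=1}^{N-1}\frac{1+\cos^2\theta_k}{\sin^3\theta_k}.
\]
This is \eqref{eq:piN}. The case $N=2$ gives the right-angle values and completes the proof of Theorem \ref{thm:formula}.
\end{proof}

\section{Neumann boundary conditions}\label{sec:neumann}

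\begin{proof}[Proof of Proposition \ref{prop:neumann}]
Facts (B) and (C) hold for Neumann conditions, by \cite{Greiner,Seeley,BG} and \cite[Proposition 8]{EGS}, with $p_{-1}$ multiplied by $-1$ and $p_1$ by $5$. Lemma \ref{lem:taylor} holds with $H^1$ in place of $H^1_0$, the bound $Z_D(t/2)\le C/t$ now following from (C). The only other use of the boundary condition in sections \ref{sec:corner} and \ref{sec:model} was \eqref{eq:local}. We prove it by finite propagation speed, as in \cite{CGT}.

Write
\[
e^{-t\lambda}=\frac1{\sqrt{4\pi t}}\int_{\mathbb R}e^{-\sigma^2/(4t)}\cos(\sigma\sqrt\lambda)\,d\sigma,
\]
and let $G_t(\lambda)$ be the same integral with a smooth even cutoff inserted, equal to $1$ near $\sigma=0$ and supported in $|\sigma|<d/2$. Four integrations by parts give $|e^{-t\lambda}-G_t(\lambda)|\le Ce^{-c/t}(1+\lambda)^{-2}$ for $\lambda\ge0$. Neumann waves travel at speed at most one, so $G_t(-\Delta_U)$ and $G_t(-\Delta_{U'})$ agree on functions supported in $E$. The left side of \eqref{eq:local} is therefore bounded in absolute value by
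\[
Ce^{-c/t}\sum_j\Big((1+\lambda_j(U))^{-2}+(1+\lambda_j(U'))^{-2}\Big),
\]
where the $\lambda_j$ are now Neumann eigenvalues. The sum is finite by Weyl's law on Lipschitz domains. It is uniformly bounded for the families in Lemma \ref{lem:scale}, by the min-max principle, because their members are uniformly bi-Lipschitz equivalent to fixed domains.

The proof of Theorem \ref{thm:expansion} now applies unchanged, including its last step, which shows that the corner term is $\kappa_++\kappa_-$ times a function of $\alpha$.
\end{proof}

\end{document}
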